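\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\renewcommand\baselinestretch{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\by}{\mathbf{y}}

\title{Dynamic Traitor Tracing and Group Testing\\ at the Counting Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we study complete traitor tracing with a bounded number of stages, together with its group testing counterpart. No error is allowed, and cost is measured in the worst case.
First, we show that for every fixed $t$ and all large $M$, any set of at most $t$ out of $M$ users can be identified in $O(t^2)$ stages with $\lceil \log_2\binom Mt+o(1)\rceil$ tests. This is within one test of the counting bound, and equals it for almost all $M$. Boundedly many stages were known to reach the leading term only for $t\le3$, and even the best fully adaptive bounds exceeded the counting bound by a term linear in $t$.
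Next, we show that $O(\log(1/\varepsilon))$ stages, independently of $t$, come within a factor $1+\varepsilon$ of the counting bound whenever $M/t\to\infty$.
Furthermore, we prove that two stages cannot reach the leading term for any large $t$.
Consequently, the optimal rate of binary dynamic multimedia fingerprinting lies between $1/t$ and $1/(t-1)$. Rate $1/t$ is achieved with boundedly many stages but, for large $t$, not with two.
\end{abstract}

\begin{IEEEkeywords}
Dynamic traitor tracing, multimedia fingerprinting, group testing, list decoding, counting bound, code rate
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

A distributor of audio or video can discourage illegal redistribution by giving each of $M$ subscribers a slightly different copy. Under code modulation~\cite{TWWL}, the copy of user $j$ carries a binary word $\bc_j$. Suppose a coalition $J$ of at most $t$ traitors releases a convex combination of its copies with positive weights. The distributor then learns, for each position, which of the symbols $0$ and $1$ occur there among the words of $J$. This record is the \emph{evidence vector}, and \emph{complete traceability} means recovering all of $J$ from it.

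In the static model the words are chosen once, and the rate is only $O(\log t/t^2)$~\cite{DR,Fur}. One may settle for finding some of the traitors~\cite{Yang}. For streamed content one may instead follow Fiat and Tassa~\cite{FT} and choose new words after seeing the evidence. Gu, Vorobyev and Miao~\cite{GVM} brought this dynamic approach to multimedia fingerprinting. Their scheme has two stages: a list-decodable code shortens the list of suspects, and a second code finds the coalition. Every stage requires new fingerprints and a new pirate copy, so it is natural to ask how large a rate is possible with a bounded number of stages.

Up to one traitor, this is the worst-case group testing problem~\cite{DH}, in which a test tells whether a chosen set of users contains a traitor. At least $\log_2\binom Mt$ tests are needed. This is the \emph{counting bound}, and what is known about reaching it is briefly as follows.
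With unlimited adaptivity, Hwang~\cite{Hwang} exceeds it by at most $t$ tests, and Allemann~\cite{All} by $0.187t+O(\log t)$ tests when $M/t$ is large. An excess of at most one was known for $t\le 3$ (see~\cite{DH}), and sharper results exist for $t=2$~\cite{CHL,DL}.
With two stages, $O(t\log(M/t))$ tests suffice~\cite{DGV}, and for large $t$ the best known leading term is about $1.88\,t\log_2M$~\cite{DVPS14}. D'yachkov et al.~\cite{DVPS16} use $2t-1$ stages and about $(2t-1)\log_2M$ tests. Vorobyev pursued the optimal leading term $t\log_2M$ with boundedly many stages, and obtained it for $t=2$ with two stages~\cite{V19} and for $t=3$ with five~\cite{V20}. If a small error probability is allowed and $t$ grows polynomially in $M$, two stages suffice~\cite{CGHL}, but such schemes give no guarantee against a coalition that knows the code.

In this paper, first, we settle this problem for every $t$, and in a sharper form. For fixed $t$ and large $M$, we show that $O(t^2)$ stages suffice to come within \emph{one test} of the counting bound, and to meet it exactly for almost all $M$ (Theorem~\ref{thm:exact}). To our knowledge this is new for $t\ge4$ even with no limit on the number of stages.
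Next, we give a second algorithm, valid for all $t$, whose relative excess decreases exponentially with the number of stages (Theorem~\ref{thm:few}).
On the other hand, we show that for every large $t$ two stages lose a constant factor (Theorem~\ref{thm:two}).

We follow~\cite{DVPS16,V19} in working with the hypergraph of coalitions that agree with the answers so far. Random tests, each positive with probability $1/2$, halve this hypergraph in expectation. The obstacle is that a few traitors may produce a typical outcome on their own and so hide the others. We show, using the deletion method of R\"odl and Ruci\'nski~\cite{RR,JR}, that each outcome has a small exceptional set of users which accounts for all such behaviour. A traitor in this set is detected without any additional test. It is detected early enough that the tests it saves pay for finishing by a less efficient method.

The paper is organized as follows. Section~\ref{sec:prelim} contains definitions and known results. Sections~\ref{sec:exact} and~\ref{sec:few} present the two identifying algorithms. Section~\ref{sec:two} proves the bound for two stages. Section~\ref{sec:rates} derives the rates of dynamic traitor tracing, and Section~\ref{sec:conclusion} concludes the paper.

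\section{Preliminaries}
\label{sec:prelim}

Logarithms are to base $2$, $h$ is the binary entropy function, $[M]\triangleq\{1,\ldots,M\}$, and $|\by|$ is the Hamming weight of $\by$. Constants in $O(\cdot)$ are absolute, and those in $O_t(\cdot)$ may depend on $t$. For $\mathcal C\subseteq\{0,1\}^n$, the evidence vector $\text{desc}(\mathcal C)$ has $i$th entry $\{\bc(i):\bc\in\mathcal C\}$.

\subsection{Multistage schemes}

\begin{definition}
Let $J\subseteq[M]$ be unknown, with $|J|\le t$. In each of at most $r$ stages, the tracer chooses binary words $\bc_1,\ldots,\bc_M$ of a common length. The length and the words may depend on earlier observations, and the words need not be distinct. In the end the tracer must output $J$.
\begin{enumerate}
\item[1)] In a \emph{tracing scheme}, $J$ is nonempty and the tracer observes $\text{desc}(\{\bc_j:j\in J\})$.
\item[2)] In a \emph{testing scheme}, the tracer observes only the coordinatewise OR of the words $\bc_j$, $j\in J$, called the \emph{outcome}.
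\end{enumerate}
The \emph{length} of a scheme is the sum of the word lengths over all stages, maximized over $J$. The smallest possible length is denoted by $n_r(t,M)$ for tracing and by $T_r(t,M)$ for testing.
\end{definition}

In a testing scheme each coordinate is called a \emph{test}. It contains the users whose word has a $1$ there, and it is \emph{positive} if it contains a traitor. The two models are nearly equivalent.

\begin{lemma}\label{lem:relation}
For $t\ge2$ we have $T_r(t-1,M-1)\le n_r(t,M)\le T_r(t,M)$. Moreover, $T_r(t,M)\ge\log\binom Mt$.
\end{lemma}
\begin{IEEEproof}
The evidence vector determines the outcome, so $n_r(t,M)\le T_r(t,M)$. If user $M$ is known to be a traitor, an entry of the evidence vector is determined by one test, consisting of the users whose symbol differs from that of user $M$. This gives the first inequality. Finally, a testing scheme of length $N$ has at most $2^N$ complete sequences of answers.
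\end{IEEEproof}

\subsection{Known bounds}

A family of sets is \emph{$v$-cover-free} if no member is contained in the union of at most $v$ others. We use three standard facts.

\begin{lemma}\label{lem:known}
\begin{enumerate}
\item[1)] (\cite{DR,DH}) For $M\ge2$, $T_1(t,M)=O(t^2\log M)$.
\item[2)] (\cite{DR,Fur}) There is an absolute $c_0>0$ such that, for $v\ge2$ and $W$ large in terms of $v$, a $v$-cover-free family of $W$ sets has a ground set of size at least $c_0(v^2/\log v)\log W$.
\item[3)] (\cite{DGV}) For $1\le d\le U$ there are $O(d\log(2U/d))$ tests on $U$ users such that, if there are at most $d$ traitors, then at most $2d$ users lie in no negative test.
\end{enumerate}
\end{lemma}

Table~\ref{table:bounds} compares the known bounds with the new ones.

\begin{table}[h]\centering
\caption{Worst-case number of tests as $M\to\infty$}
\label{table:bounds}
\renewcommand{\arraystretch}{1.35}
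\begin{tabular}{|c|l|c|c|}
\hline
Stages & Number of tests & Range & Reference\\ \hline
unlimited & $\le\log\binom Mt+0.187t+O(\log t)$ & $M/t$ large & \cite{All}\\ \hline
$2$ & $\le 1.89\,t\log M$ & large fixed $t$ & \cite{DVPS14}\\ \hline
$2t-1$ & $\le(2t-1+o(1))\log M$ & every fixed $t$ & \cite{DVPS16}\\ \hline
$2$, resp.\ $5$ & $=(t+o(1))\log M$ & $t=2$, resp.\ $t=3$ & \cite{V19,V20}\\ \hline
$O(t^2)$ & $\le\lceil\log\binom Mt+o(1)\rceil$ & every fixed $t$ & Theorem~\ref{thm:exact}\\ \hline
$O(\log(2/\varepsilon))$ & $\le(1+\varepsilon+o(1))\log\binom Mt$ & $M/t\to\infty$ & Theorem~\ref{thm:few}\\ \hline
$2$ & $\ge1.009\,t\log M-O_t(1)$ & large fixed $t$ & Theorem~\ref{thm:two}\\ \hline
\end{tabular}
\end{table}

\section{Identifying algorithm at the counting bound}
\label{sec:exact}

In this section we prove our main result.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C_1$ with the following property. For every $t\ge2$ there exist $c>0$ and $M_0$ such that, for all $M\ge M_0$ and $r\ge C_1t^2$,
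\begin{equation*}
\Big\lceil\log\binom Mt\Big\rceil\le T_r(t,M)\le\Big\lceil\log\binom Mt+M^{-c}\Big\rceil .
\end{equation*}
\end{theorem}

Throughout the section $t$ is fixed and $M$ is sufficiently large in terms of $t$. Put
\begin{equation*}
m\triangleq\Big\lfloor\frac{\log M}{3000}\Big\rfloor,\qquad B_i\triangleq\binom Mt2^{-im}.
\end{equation*}
Let $s$ be the largest integer with $B_s\ge2^{2m}$. Then $s=O(t)$ and $B_s<2^{3m}$.

\subsection{A deletion lemma}

The following is a form of the deletion method~\cite{RR,JR}. We include its short proof.

\begin{lemma}\label{lem:deletion}
Let $\bc_1,\ldots,\bc_M$ be independent random words. Consider finitely many events $A_\gamma$, each determined by the words of a nonempty set $S_\gamma$ of at most $b$ users. Let $\mu>0$ satisfy $\sum_\gamma\Pr(A_\gamma)\le\mu$, let $\lambda>1$, and let $k\ge1$ be an integer. With probability at least $1-\lambda^{-k}$ there is a set $X$ of at most $bk$ users such that fewer than $\lambda\mu$ of the events with $S_\gamma\cap X=\emptyset$ occur.
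\end{lemma}
\begin{IEEEproof}
Let $Z$ count the sequences $(\gamma_1,\ldots,\gamma_k)$ of occurring events whose sets $S_{\gamma_i}$ are pairwise disjoint. By independence, $\E[Z]\le\mu^k$. If no suitable $X$ exists, we can build such a sequence term by term with at least $\lambda\mu$ choices each time, so $Z\ge(\lambda\mu)^k$. Markov's inequality completes the proof.
\end{IEEEproof}

\subsection{Identification from a list of coalitions}

We first handle an arbitrary list of candidate coalitions, at the price of $m/5$ extra tests. For unlimited adaptivity a sharper bound is due to Triesch~\cite{Tri}.

\begin{lemma}\label{lem:list}
If $J$ is known to belong to a family $\cF$ of $t$-subsets of $[M]$, then $J$ can be identified in $O(t^2)$ stages with at most $\log|\cF|+m/5$ tests.
\end{lemma}
\begin{IEEEproof}
Put $\ell=\lfloor m/(10t)\rfloor$. Identified traitors are left out of all later tests. We maintain a family $\cF'$ of $u$-sets, initially $\cF$, which contains the set of the $u$ traitors not yet identified. While $u\ge1$ we perform a round of two stages.

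Give each remaining user a random word of length $\ell$, whose bits are independent and equal to $1$ with probability $1-2^{-1/u}$. Every $u$-set then has a uniformly distributed outcome. Apply Lemma~\ref{lem:deletion} to each of the $2^\ell$ outcomes, with $\mu=2^{-\ell}|\cF'|$, $\lambda=2$ and $k=\ell+1$. By the union bound, we can fix the words so that every outcome $\by$ has a set $X$ of at most $t(\ell+1)$ users with the following property: fewer than $2^{1-\ell}|\cF'|$ members of $\cF'$ have outcome $\by$ and avoid $X$.

The first stage uses these words. The second stage finds the remaining traitors in $X$ with $O_t(\log\log M)$ tests, by Lemma~\ref{lem:known}-1). If there are none, $\cF'$ shrinks by a factor of more than $2^{\ell-1}$. Otherwise we keep the members of $\cF'$ that contain the new traitors and delete these traitors from them. Then $u$ decreases and $|\cF'|$ does not increase.

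Since $\cF'$ is never empty, the number of rounds is at most $t+\log|\cF|/(\ell-1)=O(t^2)$. Each uses $\ell+O_t(\log\log M)$ tests. The total is at most $\log|\cF|+t\ell+O_t(\log\log M)\le\log|\cF|+m/5$.
\end{IEEEproof}

\subsection{A code whose lists have small degrees}

Consider words $\bc_1,\ldots,\bc_M$ consisting of $s$ blocks of length $m$. For $\by\in\{0,1\}^{im}$, we say that a set of users \emph{fits} $\by$ if the OR of its words equals $\by$ on the first $i$ blocks.

\begin{lemma}\label{lem:code}
There exist $c=c(t)\in(0,10^{-5}]$, words $\bc_1,\ldots,\bc_M\in\{0,1\}^{sm}$, and a set $X(\by)\subseteq[M]$ for each $\by\in\{0,1\}^{im}$, $0\le i\le s$, with the following properties. Here $\cE(\by)$ denotes the family of $t$-sets that fit $\by$ and avoid $X(\by)$.
\begin{enumerate}
\item[1)] The OR of any $t$ words has a $0$ in every block.
\item[2)] $|X(\by)|\le2^{m/3}$, and $X(\by)=\emptyset$ for $i=0$.
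\item[3)] $|\cE(\by)|\le(1+M^{-2c})B_i$.
\item[4)] Every user lies in at most $1+B_i2^{-3m}$ members of $\cE(\by)$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Let $p=1-2^{-1/t}$, so that $1/(2t)\le p\le(\ln2)/t$. Let $\Pr_0$ be the distribution in which all bits of all words are independent and equal to $1$ with probability $p$. Call a word \emph{balanced} if each block has weight between $0.9pm$ and $1.1pm$. By the Chernoff bound, a word is unbalanced with probability $\theta\le2se^{-pm/300}$. Fix $c\in(0,10^{-5}]$, depending only on $t$, such that $\theta\le M^{-4c}$ for large $M$.

We draw the words independently, each conditioned on being balanced. Property 1) holds because $1.1tp<1$. If an event $A$ is determined by $b\le2t$ words, then
\begin{equation}\label{eq:condition}
\Pr(A)\le(1-\theta)^{-b}\,{\Pr}_0(A\text{ occurs and these words are balanced}),
\end{equation}
and $(1-\theta)^{-b}\le2$. For $i=0$, properties 2)--4) hold with $X(\by)=\emptyset$, since $t/M\le2^{-3m}$. Now fix $i\ge1$ and $\by\in\{0,1\}^n$, where $n=im$. Every $t$-set $D$ satisfies $\Pr_0(D\text{ fits }\by)=2^{-n}$.

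Suppose that $D$ fits $\by$. Let $K\subset D$ have size $j$, where $1\le j\le t-1$. Let $Z_K$ be the number of positions where $\by$ is $1$ and all words of $K$ are $0$, and put
\begin{equation*}
a=(1-p)^{t-j}=2^{-(t-j)/t},\qquad\rho_K=a^{-|\by|}(1-a)^{Z_K}.
\end{equation*}
Given the words of $K$, the $\Pr_0$-probability that $K$ together with $t-j$ specified other users fits $\by$ equals
\begin{equation}\label{eq:extend}
a^{n-|\by|}(1-a)^{Z_K}=a^n\rho_K.
\end{equation}
Put $G=M2^{-n/t}$. Then $G\ge1$ and $G^t=O_t(B_i)$. Call a fitting set $D$ \emph{regular} if $\rho_K\le G2^{-8m}$ for all nonempty $K\subsetneq D$, and \emph{irregular} otherwise.

\begin{claim}\label{claim:moments}
Under $\Pr_0$, conditioned on $D$ fitting $\by$, we have $\E[\rho_K]=1$ and $\E[\sqrt{\rho_K}]\le e^{-|\by|/(40t)}$.
\end{claim}

Under this conditioning the positions remain independent. At a position where $\by$ is $1$, all words of $K$ are $0$ with probability
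\begin{equation*}
\zeta=2(1-p)^j(1-a)=\frac{1-a}{a}=2^{(t-j)/t}-1.
\end{equation*}
Hence $\rho_K$ is a product of $|\by|$ independent copies of a variable $W$ that equals $\zeta$ with probability $\zeta$, and $1+\zeta$ otherwise. Since $\E[W]=1$,
\begin{equation*}
2-2\E[\sqrt W]=\E[(\sqrt W-1)^2]=\zeta(1-\sqrt\zeta)^2+(1-\zeta)(\sqrt{1+\zeta}-1)^2.
\end{equation*}
We have $\zeta\ge(\ln2)/t$ and $1-\zeta\ge2p\ge1/t$. So the first term on the right is at least $1/(20t)$ if $\zeta\le1/2$, and the second is at least $1/(20t)$ if $\zeta\ge1/2$. Thus $\E[\sqrt W]\le1-1/(40t)$, which proves Claim~\ref{claim:moments}.

\begin{claim}\label{claim:irregular}
Under $\Pr_0$, conditioned on $D$ fitting $\by$, the probability that $D$ is irregular and all its words are balanced is at most $2^{t-5m}$.
\end{claim}

We distinguish three cases. In the first two we bound the probability for one set $K$, and then sum over the fewer than $2^t$ choices of $K$.

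\textbf{Case 1.} $n\le\frac t2\log M$. Then $G\ge\sqrt M$. By Markov's inequality, $\rho_K>G2^{-8m}$ has probability at most $2^{8m}/\sqrt M\le2^{-5m}$.

\textbf{Case 2.} $n>\frac t2\log M$ and $|\by|\ge n/4$. By Markov's inequality for $\sqrt{\rho_K}$, and since $G\ge1$, the same event has probability at most $2^{4m}e^{-(\log M)/320}\le2^{-5m}$.

\textbf{Case 3.} $n>\frac t2\log M$ and $|\by|<n/4$. The weight $w$ of a given word of $D$ on the first $n$ positions is binomial with parameters $|\by|$ and $2p$. Hence $\E[2^w]\le e^{pn/2}$. A balanced word has $w\ge0.9pn$, which has probability at most
\begin{equation*}
e^{pn/2}2^{-0.9pn}\le e^{-pn/10}\le e^{-(\log M)/40}\le2^{-5m}.
\end{equation*}
This proves Claim~\ref{claim:irregular}.

We now bound three expectations, using \eqref{eq:condition}.
\begin{itemize}
\item The expected number of fitting $t$-sets is at most $\mu_1=(1-\theta)^{-t}B_i$.
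\item By Claim~\ref{claim:irregular}, the expected number of irregular fitting $t$-sets is at most $\mu_2=2^{t+1}B_i2^{-5m}$.
\item Consider ordered pairs $(D,D')$ of distinct, intersecting, fitting $t$-sets with $D$ regular. Condition on the words of $D$, and fix $K=D\cap D'$, of size $j$. By \eqref{eq:extend}, the expected number of choices of $D'$ under $\Pr_0$ is at most
\begin{equation*}
M^{t-j}a^n\rho_K=G^{t-j}\rho_K\le G^t2^{-8m}.
\end{equation*}
So the expected number of pairs is at most $\mu_3=2^{t+1}B_iG^t2^{-8m}=O_t(B_i^22^{-8m})$.
\end{itemize}

Apply Lemma~\ref{lem:deletion} to each of these three families of events, with $\lambda=1+M^{-3c}$ and $k=\lceil M^{4c}\rceil$. Each application fails with probability at most $\exp(-M^c/2)$, and there are at most $2M^t$ choices of $\by$. We can therefore fix the words so that all applications succeed.

Let $X(\by)$ be the union of the three sets obtained. Then $|X(\by)|\le4tk\le2^{m/3}$ and $|\cE(\by)|<\lambda\mu_1\le(1+M^{-2c})B_i$. Finally, suppose a user lies in $d$ members of $\cE(\by)$, of which $d'$ are regular. Then $d-d'<\lambda\mu_2$ and $d'(d'-1)<\lambda\mu_3$. Hence $d\le1+O_t(B_i2^{-4m})\le1+B_i2^{-3m}$.
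\end{IEEEproof}

\subsection{The algorithm}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
The lower bound follows from Lemma~\ref{lem:relation}. Take $c$, the words and the sets $X(\by)$ from Lemma~\ref{lem:code}, and let $N=\lceil\log\binom Mt+M^{-c}\rceil$. We assume first that $|J|=t$, and use Algorithm~\ref{alg:main}.

For $\by$ of length $sm$, property 4) and $B_s<2^{3m}$ show that the members of $\cE(\by)$ are pairwise disjoint. Choose one user from each member as its \emph{representative}. Split $\cE(\by)$ as evenly as possible into $2^m-1$ parts, and label the parts by the words of length $m$ other than the all-one word.

\begin{algorithm}
\caption{Identifying algorithm for $|J|=t$}\label{alg:main}
\begin{algorithmic}[1]
\State $\by=$ the empty word
\For{$i=0,1,\ldots,s$}\Comment{Stage $i+1$, with $m$ tests}
\State give every user in $X(\by)$ the all-one word
\If{$i<s$}
\State give every other user $j$ block $i+1$ of $\bc_j$
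\Else
\State give each representative the label of its part, and the remaining users the zero word
\EndIf
\If{the outcome is the all-one word}\Comment{Alarm}
\State finish by Lemma~\ref{lem:list}, applied to all $t$-sets that agree with the answers so far
\ElsIf{$i<s$}
\State append the outcome to $\by$
\EndIf
\EndFor
\State take the part whose label is the last outcome\Comment{Stage $s+2$}
\State give its representatives distinct words of length $N-(s+1)m$, and all other users the zero word
\State output the member of $\cE(\by)$ whose representative has the observed word
\end{algorithmic}
\end{algorithm}

By induction on $i$, at the start of stage $i+1$ the set $J$ fits $\by$, and the alarm is raised in this stage if and only if $J$ meets $X(\by)$. For $i<s$ this follows from property 1). For $i=s$, if $J$ avoids $X(\by)$ then $J\in\cE(\by)$. In that case $J$ contains exactly one representative, and the outcome is the label of its part.

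\textbf{Case 1.} There is no alarm. By property 3) and the choice of $N$,
\begin{equation*}
|\cE(\by)|\le(1+M^{-2c})B_s\le(1-2^{-m})2^{N-sm}.
\end{equation*}
So each part has at most $2^{N-(s+1)m}$ members, and stage $s+2$ identifies $J$. The total number of tests is $N$. Since $B_s\ge2^{2m}$, at least $m$ of them belong to stage $s+2$.

\textbf{Case 2.} The alarm is raised in stage $i+1$. Then $i\ge1$ by property 2). Let $\by'$ consist of the first $i-1$ blocks of $\by$. There was no alarm in stage $i$, so every $t$-set that agrees with the answers belongs to $\cE(\by')$. It also meets $X(\by)$. By properties 2) and 4), and since $B_i\ge2^{2m}$, the number of these sets is at most
\begin{equation*}
2^{m/3}\big(1+B_{i-1}2^{-3m}\big)\le2^{m/3+1}B_i2^{-2m}.
\end{equation*}
By Lemma~\ref{lem:list}, the total number of tests is at most
\begin{equation*}
(i+1)m+\Big(\log B_i-2m+\frac m3+1\Big)+\frac m5=\log\binom Mt-\frac{7m}{15}+1\le N-\frac m3 .
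\end{equation*}
In both cases the number of stages is $O(t^2)$.

It remains to allow $|J|<t$. Let $V$ be the set of users that have not yet appeared in a negative test. Every set $D$ with $J\subseteq D\subseteq V$ gives the same answers as $J$. We add one rule: after each stage, other than stage $s+2$ of Case 1, if $|V|\le t$ then test the users of $V$ individually and stop.

As long as $|V|>t$, the answers are those of some $t$-set. So the next stage is well defined, and the above counts apply to it. They leave at least $m/3\ge t$ tests for the new rule.

If $|J|<t<|V|$, then two distinct $t$-sets between $J$ and $V$ share $t-1\ge1$ users, and both agree with all the answers. This is impossible once Lemma~\ref{lem:list} has identified a coalition. It is also impossible after stage $s+1$ without an alarm, since the members of $\cE(\by)$ are disjoint. Hence for $|J|<t$ the new rule is eventually applied, and it finds $J$.
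\end{IEEEproof}

\subsection{Remarks}

The two bounds in Theorem~\ref{thm:exact} differ only when $\log\binom Mt$ is an integer or lies less than $M^{-c}$ below one. For $x\le M\le2x$, this function passes $O(t)$ integers, in steps of size $\Omega(1/x)$. We thus obtain the following.

\begin{corollary}\label{cor:almost}
Fix $t\ge2$ and $r\ge C_1t^2$. Then $T_r(t,M)=\lceil\log\binom Mt\rceil$ for all but $O_t(x^{1-c})$ integers $M\le x$. The same holds with no limit on the number of stages.
\end{corollary}

Some exceptions are unavoidable: for $t=2$ the counting bound fails for infinitely many $M$~\cite{CHL}. The constants above have not been optimized. The codes are obtained by a probabilistic argument, and the tracer searches through the candidate coalitions.

\section{Identifying algorithm with few stages}
\label{sec:few}

In this section we allow a small relative excess over the counting bound. The number of stages then no longer depends on $t$, and $t$ may grow with $M$.

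\begin{theorem}\label{thm:few}
Let $0<\varepsilon\le1$ and $1\le t\le M/2$. For some $r=O(\log(2/\varepsilon))$,
\begin{equation*}
T_r(t,M)\le(1+\varepsilon)\log\binom Mt+O\Big(rt\log\log\frac{4M}t\Big).
\end{equation*}
\end{theorem}

\begin{IEEEproof}
We use a two-stage subroutine with a parameter $d$, acting on $U$ users. It performs the tests of Lemma~\ref{lem:known}-3). If at most $2d$ users lie in no negative test, it tests them individually and so finds all traitors. Otherwise it \emph{fails}, and we know that there are more than $d$ traitors. When $d>U$ it simply tests every user. For an absolute integer $C\ge1$, it uses at most $Cd(b+1)$ tests whenever $b\ge1$ and $U\le d2^b$. Put $A=32C^2$.

Let $\ell=\lceil\log(M/t)\rceil$, and give the users distinct names in $[t]\times\{0,1\}^\ell$. Cut the binary part of a name into pieces of lengths
\begin{equation*}
\ell_1=\lceil\varepsilon\ell/A\rceil+4A,\qquad\ell_{i+1}=\ell_i+\lfloor\ell_i/(2A)\rfloor,
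\end{equation*}
shortening the last piece so that the lengths sum to $\ell$. There are $k=O(\log(2/\varepsilon))$ pieces, and
\begin{equation}\label{eq:growth}
A(\ell_i-\ell_{i-1})\le\ell_i/2\qquad(2\le i\le k).
\end{equation}
The \emph{$i$-prefix} of a user consists of its entry in $[t]$ and its first $i$ pieces. Let $P_i$ be the set of $i$-prefixes of the traitors, and put $e_i=t-|P_i|$. Then $t\ge e_0\ge\cdots\ge e_k\ge0$, and $P_k$ determines $J$. One stage with $t$ tests finds $P_0$. Given $P_{i-1}$, we find $P_i$ in at most five stages, as follows. Write $e=e_{i-1}$ and $\delta=e_{i-1}-e_i$.

\textbf{Step 1.} Encode the possible $i$th pieces by a constant-weight code of length $\ell_i+O(\log2\ell)$. For each prefix in $P_{i-1}$ use a separate set of tests, in which every user with that prefix receives the codeword of its $i$th piece. If all traitors with this prefix have the same $i$th piece, the outcome is its codeword. Otherwise the outcome has larger weight, and we say that the prefix \emph{splits}.

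Suppose that $g$ prefixes split. If $g=0$ we are done. Otherwise they have $d=g+\delta$ extensions in $P_i$. Since $g\le\delta\le e$, we have $d\le2\delta\le2e$. Regard each of their $g2^{\ell_i}$ possible extensions as a single user.

\textbf{Step 2.} If $\lfloor e/(4C)\rfloor\ge g$, run the subroutine with parameter $\lfloor e/(4C)\rfloor$. This takes at most $e\ell_i/2$ tests.

\textbf{Step 3.} If Step 2 was skipped or failed, then $d>e/(4C)$, and so $e<8C\delta$. Run the subroutine with parameter $2e$. It succeeds, and takes at most $4Ce\ell_i\le A\delta\ell_i$ tests.

Apart from a term $O(kt\log2\ell)$, the total number of tests is at most
\begin{align*}
\sum_{i=1}^k\Big[(t-e_{i-1})\ell_i+\frac{e_{i-1}\ell_i}2+A(e_{i-1}-e_i)\ell_i\Big]
&\le t\ell+Ae_0\ell_1+\sum_{i=2}^ke_{i-1}\Big[A(\ell_i-\ell_{i-1})-\frac{\ell_i}2\Big]\\
&\le(1+\varepsilon)t\ell+O(t),
\end{align*}
where we used summation by parts and \eqref{eq:growth}. Since $t\ell\le\log\binom Mt+t$, the theorem follows with $r=5k+1$.
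\end{IEEEproof}

This algorithm can also be made fast. Cheraghchi and Nakos~\cite{CN} give tests as in Lemma~\ref{lem:known}-3) for which the list is computed in time $O(d\log^2(2U/d))$. Stop their decoder if it exceeds its time or list bound, and add one test containing all unlisted users in order to detect failure. Given access to these tests, the tracer then runs in time polynomial in $t$ and $\log M$.

\section{Bounds for two-stage schemes}
\label{sec:two}

In this section we show that the optimality of two stages for $t=2$~\cite{V19} does not extend to large $t$. When $t$ grows polynomially in $M$, a stronger bound is known for schemes that end with individual tests~\cite{MT}. For fixed $t$ we use a different argument. It is an entropy version of the idea of Erd\H os, Frankl and F\"uredi~\cite{EFF} of covering the two halves of a set separately.

\begin{lemma}\label{lem:cover}
Let $S_1,\ldots,S_M\subseteq[n]$, not necessarily distinct, and let $k\ge1$. Then some union of at most $2k$ of these sets contains $S_j$ for at least $M2^{-0.4955n/k}$ indices $j$.
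\end{lemma}

\begin{IEEEproof}
It suffices to treat $k=1$. Indeed, apply that case to the $M^k$ unions indexed by $k$-tuples. A set that contains $\Lambda$ of the $S_j$ contains exactly $\Lambda^k$ of these unions.

So suppose that each union of two of the sets contains $S_j$ for at most $\Lambda$ indices $j$. Let $X$ be uniform on $[M]$, and write $\E|S_X|=pn$. Let $I$ be a uniformly random subset of $S_X$, and let $I'=S_X\setminus I$. Given $(X,I)$, draw $Y$ from the conditional law of $X$ given $I$. Independently, draw $Z$ from the conditional law of $X$ given $I'$. Then $Y$ and $Z$ are uniform, $I\subseteq S_Y$ and $I'\subseteq S_Z$. In particular $S_X\subseteq S_Y\cup S_Z$.

We have $H(X,I)=\log M+pn$ and $H(I)\le nh(p/2)$, and $(X,I')$ has the same law as $(X,I)$. Hence
\begin{equation}\label{eq:lower}
H(X,I,Y,Z)=H(X,I)+2H(X\mid I)\ge3\log M+3pn-2nh(p/2).
\end{equation}

Put $f=\E|S_X\cap S_Y\cap S_Z|$. The triple $(X,Y,Z)$ determines $I$ outside this intersection, so $H(I\mid X,Y,Z)\le f$. Since $H(X\mid Y,Z)\le\log\Lambda$,
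\begin{equation}\label{eq:upper1}
H(X,I,Y,Z)\le2\log M+\log\Lambda+f.
\end{equation}

Next let $W=(S_Y\cup S_Z)\setminus S_X$. We have $\E|S_X\cap S_Y|+\E|S_X\cap S_Z|=pn+f$, and therefore $\E|W|\le pn-f$. Compare $W$ with a random set that contains each point outside $S_X$ independently with probability $1/5$. Gibbs' inequality gives
\begin{equation*}
H(W\mid X)\le(1-p)n\log\tfrac54+2(pn-f).
\end{equation*}
The pair $(X,W)$ determines $S_Y\cup S_Z$, which leaves at most $\Lambda^2$ possibilities for $(Y,Z)$. Thus
\begin{equation}\label{eq:upper2}
H(X,I,Y,Z)\le\log M+(1-p)n\log\tfrac54+2pn+2\log\Lambda-f.
\end{equation}

Add \eqref{eq:upper1} and \eqref{eq:upper2}, and compare with \eqref{eq:lower}. Using $h(v)-\beta v\le\log(1+2^{-\beta})$ with $v=p/2$ and $\beta=2+\frac12\log\frac54$, we get
\begin{equation*}
\frac3n\log\frac M\Lambda\le4h(p/2)-4p+(1-p)\log\frac54\le4\log\Big(1+\frac1{2\sqrt5}\Big)+\log\frac54<3\cdot0.4955,
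\end{equation*}
as required.
\end{IEEEproof}

\begin{theorem}\label{thm:two}
For every sufficiently large $t$, we have $T_2(t,M)\ge1.009\,t\log M-O_t(1)$.
\end{theorem}

\begin{IEEEproof}
Put $u=\lceil t^{2/3}\rceil$, $k=\lfloor(t-u)/2\rfloor$ and $\beta=k/0.4955$. For large $t$ we have $1.009\,t\le\beta\le2t$.

Suppose the first stage has $n_1$ tests, and apply Lemma~\ref{lem:cover} to the supports of its words. We obtain a set $J_0$ of at most $2k$ users whose outcome covers the words of $\Lambda\ge M2^{-n_1/\beta}$ users. Let $W$ be the set of these users outside $J_0$.

All coalitions $J_0\cup J'$ with $J'\subseteq W$ and $|J'|\le u$ have the same first outcome. They therefore face the same second stage, say with $n_2$ tests. This stage distinguishes $J_0\cup J'$ from $J_0\cup J'\cup\{w\}$ whenever $|J'|\le u-1$ and $w\in W\setminus J'$. So the supports of the second-stage words of $W$ form a $(u-1)$-cover-free family.

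For large $t$ we have $c_0(u-1)^2/\log(u-1)\ge2t\ge\beta$. Lemma~\ref{lem:known}-2) now gives
\begin{equation*}
n_2\ge\beta\log\Lambda-O_t(1)\ge\beta\log M-n_1-O_t(1),
\end{equation*}
where bounded values of $\Lambda$ are absorbed in the error term. The theorem follows.
\end{IEEEproof}

\section{Rates of dynamic traitor tracing}
\label{sec:rates}

Denote the largest asymptotic rate of binary $r$-stage tracing schemes by
\begin{equation*}
R_r(t)\triangleq\limsup_{M\to\infty}\frac{\log M}{n_r(t,M)}.
\end{equation*}
Lemma~\ref{lem:relation} and Theorems~\ref{thm:exact}--\ref{thm:two} immediately give the following.

\begin{corollary}\label{cor:rates}
Let $t\ge2$.
\begin{enumerate}
\item[1)] $R_r(t)\le1/(t-1)$ for every $r$, and this bound also holds with no limit on the number of stages.
\item[2)] $R_r(t)\ge1/t$ for $r\ge C_1t^2$.
\item[3)] For $0<\varepsilon\le1$, we have $R_r(t)\ge(1-\varepsilon)/t$ for some $r=O(\log(2/\varepsilon))$ independent of $t$.
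\item[4)] $R_2(t)\le0.992/t$ for all sufficiently large $t$.
\end{enumerate}
\end{corollary}

For $t=3,4,5$, the two-stage scheme of~\cite{GVM} has rates about $0.168$, $0.102$ and $0.072$. With more stages, part 2) gives $1/3$, $1/4$ and $1/5$. Part 4) shows that for large $t$ no choice of codes in a two-stage framework reaches $1/t$.

Lemma~\ref{lem:cover} also bounds the codes used in the first stage of that framework. These are the hypercodes with list decoding, in which the evidence vector of $t$ codewords is compatible with at most $M^\alpha$ codewords, where $0<\alpha<1$. Translate such a code so that one codeword is zero, and include this codeword in the coalition. For $t\ge3$, Lemma~\ref{lem:cover} then gives, in the notation of~\cite{GVM},
\begin{equation*}
R^{(\alpha)}_{\rm HLD}(t)\le\frac{0.4955}{(1-\alpha)\lfloor(t-1)/2\rfloor}.
\end{equation*}
For large $t$ this is within a factor $1.87$ of the lower bound $(0.5307+o(1))/((1-\alpha)t)$ proved there.

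\section{Conclusion}
\label{sec:conclusion}

In this paper we showed that, for every fixed $t$, worst-case group testing meets the counting bound to within one test, and exactly for almost all $M$, with a number of stages depending only on $t$. A number of stages independent of $t$ comes arbitrarily close to the leading term, while two stages do not. For multimedia fingerprinting this determines the dynamic rate up to a factor $t/(t-1)$.

Several questions remain open. For large $t$, the number of stages needed to reach the counting bound is only known to lie between $3$ and $O(t^2)$, and the two-stage constant between $1.009$ and $e\ln2$. We have not determined the exact tracing rate within $[1/t,1/(t-1)]$; for $t=2$ and unlimited adaptivity, see~\cite{FHJ}. Our results do not affect the gap between the bounds $\Omega(1/t^2)$ and $O(\log t/t^2)$ on the static rate.

\begin{thebibliography}{99}

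\bibitem{All} A.~Allemann, ``An efficient algorithm for combinatorial group testing,'' in \emph{Information Theory, Combinatorics, and Search Theory}, LNCS 7777, Springer, 2013.

\bibitem{CHL} G.~J. Chang, F.~K. Hwang, and S.~Lin, ``Group testing with two defectives,'' \emph{Discrete Appl. Math.}, vol.~4, 1982.

\bibitem{CN} M.~Cheraghchi and V.~Nakos, ``Combinatorial group testing and sparse recovery schemes with near-optimal decoding time,'' in \emph{Proc. FOCS}, 2020. arXiv:2006.08420.

\bibitem{CGHL} A.~Coja-Oghlan, O.~Gebhard, M.~Hahn-Klimroth, and P.~Loick, ``Optimal group testing,'' \emph{Combin. Probab. Comput.}, vol.~30, 2021.

\bibitem{DGV} A.~De~Bonis, L.~G\k{a}sieniec, and U.~Vaccaro, ``Optimal two-stage algorithms for group testing problems,'' \emph{SIAM J. Comput.}, vol.~34, 2005.

\bibitem{DL} C.~Deppe and V.~S. Lebedev, ``Group testing problem with two defectives,'' \emph{Probl. Inf. Transm.}, vol.~49, 2013.

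\bibitem{DH} D.-Z. Du and F.~K. Hwang, \emph{Combinatorial Group Testing and Its Applications}, 2nd ed. World Scientific, 2000.

\bibitem{DR} A.~G. D'yachkov and V.~V. Rykov, ``Bounds on the length of disjunctive codes,'' \emph{Probl. Inf. Transm.}, vol.~18, 1982.

\bibitem{DVPS14} A.~G. D'yachkov, I.~V. Vorobyev, N.~A. Polyanskii, and V.~Yu. Shchukin, ``Bounds on the rate of disjunctive codes,'' \emph{Probl. Inf. Transm.}, vol.~50, 2014.

\bibitem{DVPS16} A.~G. D'yachkov, I.~V. Vorobyev, N.~A. Polyanskii, and V.~Yu. Shchukin, ``On a hypergraph approach to multistage group testing problems,'' in \emph{Proc. IEEE ISIT}, 2016.

\bibitem{EFF} P.~Erd\H os, P.~Frankl, and Z.~F\"uredi, ``Families of finite sets in which no set is covered by the union of two others,'' \emph{J. Combin. Theory Ser. A}, vol.~33, 1982.

\bibitem{FT} A.~Fiat and T.~Tassa, ``Dynamic traitor tracing,'' \emph{J. Cryptology}, vol.~14, 2001.

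\bibitem{FHJ} S.~H. Florin, M.~H. Ho, and Z.~Jiang, ``On the binary adder channel with complete feedback, with an application to quantitative group testing,'' arXiv:2101.09898, 2021.

\bibitem{Fur} Z.~F\"uredi, ``On $r$-cover-free families,'' \emph{J. Combin. Theory Ser. A}, vol.~73, 1996.

\bibitem{GVM} Y.~Gu, I.~Vorobyev, and Y.~Miao, ``Secure codes with list decoding,'' arXiv preprint, Feb. 2023.

\bibitem{Hwang} F.~K. Hwang, ``A method for detecting all defective members in a population by group testing,'' \emph{J. Amer. Statist. Assoc.}, vol.~67, 1972.

\bibitem{JR} S.~Janson and A.~Ruci\'nski, ``The deletion method for upper tail estimates,'' \emph{Combinatorica}, vol.~24, 2004.

\bibitem{MT} M.~M\'ezard and C.~Toninelli, ``Group testing with random pools: Optimal two-stage algorithms,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, ``Threshold functions for Ramsey properties,'' \emph{J. Amer. Math. Soc.}, vol.~8, 1995.

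\bibitem{TWWL} W.~Trappe, M.~Wu, Z.~J. Wang, and K.~J.~R. Liu, ``Anti-collusion fingerprinting for multimedia,'' \emph{IEEE Trans. Signal Process.}, vol.~51, 2003.

\bibitem{Tri} E.~Triesch, ``A group testing problem for hypergraphs of bounded rank,'' \emph{Discrete Appl. Math.}, vol.~66, 1996.

\bibitem{V19} I.~Vorobyev, ``A new algorithm for two-stage group testing,'' in \emph{Proc. IEEE ISIT}, 2019.

\bibitem{V20} I.~Vorobyev, ``Optimal multistage group testing algorithm for 3 defectives,'' in \emph{Proc. IEEE ISIT}, 2020.

\bibitem{Yang} H.~Yang, Y.~Gu, Y.~Zhang, H.~D.~L. Hollmann, and G.~Kabatiansky, ``On anti-collusion codes with partial traceability for multimedia fingerprinting,'' arXiv:2612.03930, 2026.

\end{thebibliography}

\end{document}
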